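# Logarithmic tracking in relatively hyperbolic groups via one stopping time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sisto's theorem that a random walk on a non-trivial relatively hyperbolic group stays within distance $O(\log n)$ of every geodesic joining its endpoints. We prove the strong form of the theorem, which covers group actions, transient sets and tail bounds. The proof rests on one metric inequality and one first-passage argument. It uses no linear progress, non-amenability, divergence estimate or projection to peripheral sets.

## 1. Introduction

A finitely generated relatively hyperbolic group is *non-trivial* if it is not virtually cyclic and its peripheral subgroups have infinite index.

**Theorem A** (Sisto [S1, Theorem 1.1]). *Let $(w_n)$ be a simple random walk on a non-trivial relatively hyperbolic group. There is $C$ such that for all $n\ge2$,*
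$$\mathbb E\Big[\sup_\gamma d_{\rm Haus}\big(\{w_0,\dots,w_n\},\gamma\big)\Big]\le C\log n,$$
*where $\gamma$ ranges over the geodesics from $1$ to $w_n$.*

Sisto deduces this from a stronger result about actions on relatively hyperbolic spaces [S1, Theorem 4.2]. Theorem 1 below contains both. His separate result on mapping class groups, since improved in [MS, C], is not treated here.

**Previous proofs.** Logarithmic tracking was known earlier for free groups [L] and hyperbolic groups [BHM]. Sisto's proof has three ingredients:

1. an exponential divergence estimate, which puts the transient points of the geodesic near the walk;
2. a simultaneous bound on the projections of the walk to all peripheral sets, obtained from a Behrstock-type inequality, surgery on words and a counting argument;
3. linear progress of all long subwalks, which comes from non-amenability for Cayley graphs and is a hypothesis for general actions.

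A final argument combines them to exclude long detours. Sisto and Taylor [ST] streamlined the second ingredient.

Later approaches allow measures of unbounded support, which we do not consider, but need more machinery. Mathieu and Sisto [MS, Theorem 10.7] prove exponential tails for the distance from the walk to geodesics in acylindrically hyperbolic groups, after establishing linear progress in an auxiliary hyperbolic space. Dussaule and Gekhtman [DG] prove deviation inequalities for transient points, working with the Bowditch boundary. Choi [C] obtains tracking from pivotal times and contracting elements.

**What is new.** The contribution is the proof. We use the distance $(x|z)_p$ from $p$ to the transient points between $x$ and $z$ as a Gromov product. From the thin-triangle condition for transient points we deduce, in a few lines, that
$$\big|(x|z)_p-(x|q)_p\big|\le (x|z)_q+(p|z)_q+D .$$
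As a result, the process $k\mapsto(x|w_kp)_p$ has, at every moment, a definite chance of ending near its current value. This forces an exponential tail, so the walk stays near the geodesic. The reverse inclusion is then automatic, because a geodesic is an interval.

None of the three estimates above is needed. As a by-product, the hypotheses of symmetry and linear progress in [S1, Theorem 4.2] disappear.

**Borrowed ideas.** The first-passage argument is of John–Nirenberg type. It was applied to the projection onto a single peripheral set in [S1, Lemma 4.4] and [ST, Section 3]. Lemma 4 is a version of the Schottky sets of [BMSS] and the extension lemma of [Y]. For hyperbolic spaces, Proposition 6 is known by longer arguments [MT, BMSS], and such estimates are used for tracking in [MT]. All these steps are proved in full below.

## 2. Setting and statement

Let $X$ be a geodesic space that is hyperbolic relative to a family $\mathcal P$ of *peripheral sets*, that is, asymptotically tree-graded in the sense of [DS]. The main example is the Cayley graph of a relatively hyperbolic group, with the left cosets of the peripheral subgroups. We write $N_s$ for the closed $s$-neighbourhood.

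Given constants $\varepsilon,R\ge0$, a point of a geodesic $\gamma$ is *deep* if it lies between two points of $\gamma\cap N_\varepsilon(P)$, for some $P\in\mathcal P$, at distance more than $R$ from both. The other points are *transient*, and they form the set $\operatorname{trans}(\gamma)$. The endpoints of $\gamma$ are always transient.

We use three standard facts. For suitable $\varepsilon,R$ there are constants $D,\sigma\geq 0$ and a non-decreasing function $B\geq0$ such that:

* **(G1)** For distinct $P,Q\in\mathcal P$ and all $s\geq0$, the set $N_s(P)\cap N_s(Q)$ has diameter at most $B(s)$.
* **(G2)** In a geodesic triangle, possibly degenerate, the transient set of each side lies in the $D$-neighbourhood of the union of the transient sets of the other two sides.
* **(G3)** A subsegment of a geodesic $\gamma$ that misses $\operatorname{trans}(\gamma)$ lies in $N_\sigma(P)$ for some $P\in\mathcal P$.

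Facts (G1) and (G2) are axioms in the thin-triangle characterisation of relative hyperbolicity [S2, Proposition 4.6]. For groups, see also [H, Section 8] and [O, Theorem 3.26].

Fact (G3) follows from quasiconvexity of peripheral sets [DS]: geodesics with endpoints in $N_\varepsilon(P)$ stay in $N_\sigma(P)$, for a uniform $\sigma$. Indeed, for $R>B(\sigma)$, the points that are deep for different $P$ form disjoint open subsets of $\gamma$, and a segment is connected.

As in [S1], we fix any $\varepsilon,R$ for which these facts hold.

**Theorem 1.** *Let a group $G$ act on $X$ by isometries, permuting $\mathcal P$. Assume one of the following:*

*(i) at least two peripheral sets have stabilisers with unbounded orbits;*

*(ii) $X$ is hyperbolic, $\mathcal P=\emptyset$, and $G$ contains two independent loxodromic elements.*

*Let $(w_n)$ be the random walk from $w_0=1$ driven by a probability measure $\mu$ whose support is finite and generates $G$ as a semigroup. Fix $p\in X$, and put $z_n=w_np$, $Z_n=\{z_0,\dots,z_n\}$ and*
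$$\Delta_n=\sup_\gamma\ \max\big\{d_{\rm Haus}(Z_n,\gamma),\ d_{\rm Haus}(Z_n,\operatorname{trans}(\gamma))\big\},$$
*where $\gamma$ ranges over the geodesics from $p$ to $z_n$. Then there is $C\ge1$ such that*
$$\mathbb P[\Delta_n\ge t]\le Cn\,e^{-t/C}\qquad\text{for all } n\ge1,\ t\ge0 .$$

Taking $t=C(\kappa+1)\log n$ gives
$$\mathbb P[\Delta_n\ge C(\kappa+1)\log n]\le Cn^{-\kappa}\qquad\text{for every }\kappa\ge1 .$$
This is the conclusion of [S1, Theorem 4.2], whose hypotheses imply ours. Integrating the tail gives
$$\mathbb E[\Delta_n]\le C\log(Cn)+C .$$

Theorem A follows by letting $G$ act on its Cayley graph. If some peripheral subgroup is infinite, then (i) holds for two of its cosets. Otherwise $G$ is hyperbolic and not virtually cyclic, so we may take $\mathcal P=\emptyset$, and (ii) holds.

## 3. The key inequality

Let $T(x,y)$ be the union of the transient sets of all geodesics from $x$ to $y$, and define
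$$(x|y)_q=d\big(q,T(x,y)\big).$$
This quantity is $G$-invariant, symmetric in $x,y$, and $1$-Lipschitz in $q$. It is at most $d(q,y)$, because $y\in T(x,y)$. By (G2),
$$(x|z)_p\ge\min\{(x|y)_p,\ (y|z)_p\}-D. \tag{1}$$

If $u$ lies on a geodesic from $q$ to $z$, then $d(p,q)+d(p,z)\le 2d(p,u)+d(q,z)$. Hence $2(q|z)_p\ge d(p,q)+d(p,z)-d(q,z)$. Adding the same inequality with $p$ and $q$ exchanged gives
$$(q|z)_p+(p|z)_q\ge d(p,q). \tag{2}$$

**Lemma 2.** *For all $x,z,q\in X$,*
$$\big|(x|z)_p-(x|q)_p\big|\ \le\ (x|z)_q+(p|z)_q+D\ \le\ 2d(q,z)+D .$$

*Proof.* Put $s=(x|z)_q+(p|z)_q$, so that $s\le2d(q,z)$. Both $(x|z)_p$ and $(x|q)_p$ are at most $d(p,q)+(x|z)_q$, which by (2) is at most $(q|z)_p+s$. So (1) gives
$$(x|z)_p\ge\min\{(x|q)_p,\ (q|z)_p\}-D\ge (x|q)_p-s-D,$$
$$(x|q)_p\ge\min\{(x|z)_p,\ (z|q)_p\}-D\ge (x|z)_p-s-D. \qquad\blacksquare$$

## 4. Four group elements

The next lemma is the only place where (G1), (G3) and the hypothesis (i) or (ii) are used.

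**Lemma 3.** *There are $K\ge0$ and $g_1,\dots,g_4\in G$ such that $d(p,g_ip)>2K+3D$ for all $i$, and*
$$(g_ip\,|\,g_jp)_p\le K,\qquad (g_i^{-1}p\,|\,g_j^{-1}p)_p\le K\qquad\text{for all } i\ne j .$$

*Proof.* In case (ii), $(x|y)_p$ is the usual Gromov product up to a bounded error. Take four pairwise independent loxodromic elements $f_1,\dots,f_4$. For $i\neq j$, the products $(f_i^mp|f_j^mp)_p$ are bounded over $m\in\mathbb Z$. So $g_i=f_i^m$ works for large $m$.

In case (i), let $P\neq Q$ be peripheral sets whose stabilisers have unbounded orbits. By (G1), the group $\operatorname{Stab}(P)\cap\operatorname{Stab}(Q)$ has bounded orbits, so it has infinite index in $\operatorname{Stab}(P)$. Thus $Q$ has infinitely many translates. Choose four distinct translates $P_1,\dots,P_4$ and points $o_i\in P_i$. Put
$$r=\max_i d(p,o_i),\qquad K=2r+R+4D,\qquad s=K+1+\sigma .$$
Choose $g_i\in\operatorname{Stab}(P_i)$ successively so that the lengths $\ell_i=d(p,g_ip)=d(p,g_i^{-1}p)$ satisfy
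$$\ell_1>\max\{B(s),\,2K+3D\},\qquad \ell_{i+1}>\ell_i+2s+B(s+\ell_i).$$

Fix $i<j$, and let $(g,h)$ be $(g_i,g_j)$ or $(g_i^{-1},g_j^{-1})$. Consider a broken geodesic with vertices
$$gp,\quad go_i,\quad o_i,\quad o_j,\quad ho_j,\quad hp .$$
Its second and fourth sides each have both endpoints in one peripheral set, so their transient points lie within $R$ of their endpoints. Hence the transient points of all five sides lie within $2r+R$ of $\{gp,p,hp\}$. Four applications of (G2) give
$$T(gp,hp)\subseteq N_K(\{gp,p,hp\}).$$

Suppose that $(gp|hp)_p>K$. Then all transient points of a geodesic from $gp$ to $hp$ lie within $K$ of its ends. Its length is
$$d(gp,hp)\ge\ell_j-\ell_i>2s+B(s+\ell_i).$$
Remove a segment of length $K+1$ from each end and apply (G3). This shows that $gp,hp\in N_s(P')$ for some $P'\in\mathcal P$. Both points also lie in $N_{s+\ell_i}(P_j)$, so (G1) forces $P'=P_j$. But then $p$ and $gp$ both lie in $N_s(P_i)\cap N_s(P_j)$, which contradicts $\ell_i>B(s)$. $\blacksquare$

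**Lemma 4.** *For all $x,y,z\in X$, some $g\in\{g_1,\dots,g_4\}$ satisfies*
$$(x|gz)_p\le K+2D\qquad\text{and}\qquad (y|gz)_p\le K+2D .$$

*Proof.* By (1) and Lemma 3, each of the three conditions
$$(x|g_ip)_p\le K+D,\qquad (y|g_ip)_p\le K+D,\qquad (z|g_i^{-1}p)_p\le K+D$$
fails for at most one index $i$. So some $g=g_i$ satisfies all three. By (2) and invariance,
$$(gp|gz)_p\ \ge\ d(p,gp)-(g^{-1}p|z)_p\ >\ K+2D .$$
On the other hand, (1) gives
$$\min\{(x|gz)_p,\ (gz|gp)_p\}\le (x|gp)_p+D\le K+2D .$$
Hence $(x|gz)_p\le K+2D$. The same argument applies to $y$. $\blacksquare$

## 5. The random walk

Let $L=\max\{d(p,gp):\mu(g)>0\}$, so that $d(z_k,z_{k+1})\le L$. We use repeatedly that, for $k\le n$, the point $w_k^{-1}z_n$ is independent of $(w_0,\dots,w_k)$ and has the law of $z_{n-k}$.

**Lemma 5.** *There are $b,\delta>0$ such that for all $x,y\in X$ and $n\ge0$,*
$$\mathbb P\big[(x|z_n)_p+(y|z_n)_p\le b\big]\ge\delta .$$

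*Proof.* Choose $m_i\ge1$ with $\mathbb P[w_{m_i}=g_i]>0$, and put
$$m=\max_i m_i,\qquad \delta=\tfrac14\min_i\mathbb P[w_{m_i}=g_i].$$
Let $A$ be the set of points $z$ for which both $(x|z)_p$ and $(y|z)_p$ are at most $K+2D$. By Lemma 4, some index $i$ satisfies $\mathbb P[g_iz_n\in A]\ge\frac14$. Therefore
$$\mathbb P[z_{n+m_i}\in A]\ \ge\ \mathbb P[w_{m_i}=g_i]\cdot\mathbb P[g_iz_n\in A]\ \ge\ \delta .$$
We always have $d(z_n,z_{n+m_i})\le mL$. So when $z_{n+m_i}\in A$, Lemma 2 bounds both $(x|z_n)_p$ and $(y|z_n)_p$ by $K+3D+2mL$. Let $b$ be twice this number. $\blacksquare$

**Proposition 6.** *There is $c>0$ such that for all $x\in X$, $n\ge0$ and $t\ge0$,*
$$\mathbb P\big[(x|z_n)_p\ge t\big]\le 2e^{-ct}.$$

*Proof.* Put $Y_k=(x|z_k)_p$ and $a=\max\{b,2L\}+D$. Then $Y_0=0$, and $|Y_{k+1}-Y_k|\le a$ by Lemma 2.

For $k\le n$, apply Lemma 2 with $q=z_k$ and $z=z_n$, and translate by $w_k^{-1}$. This gives
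$$|Y_n-Y_k|\le (w_k^{-1}x\,|\,w_k^{-1}z_n)_p+(w_k^{-1}p\,|\,w_k^{-1}z_n)_p+D .$$
By Lemma 5,
$$\mathbb P\big[\,|Y_n-Y_k|\le a\ \big|\ w_0,\dots,w_k\big]\ge\delta. \tag{3}$$

Let $f(t)=\mathbb P[Y_n\ge t]$. Given $t\ge0$, let $\tau$ be the first time $k$ at which $Y_k\ge t+a$. If $\tau\le n$, then $t+a\le Y_\tau<t+2a$. If in addition $|Y_n-Y_\tau|\le a$, then $t\le Y_n<t+3a$. Applying (3) on each event $\{\tau=k\}$ and summing over $k\le n$, we obtain
$$f(t)-f(t+3a)\ \ge\ \delta\,\mathbb P[\tau\le n]\ \ge\ \delta f(t+3a).$$
Thus $f(t+3a)\le f(t)/(1+\delta)$. Iterating gives
$$f(t)\le(1+\delta)^{-\lfloor t/(3a)\rfloor}\le2e^{-ct},\qquad c=\frac{\log(1+\delta)}{3a}.\qquad\blacksquare$$

**Proof of Theorem 1.** Fix $t>0$. For $1\le k\le n$,
$$d\big(z_k,T(p,z_n)\big)=(w_k^{-1}p\,|\,w_k^{-1}z_n)_p .$$
Condition on $w_k$ and apply Proposition 6 with $x=w_k^{-1}p$. By a union bound, with probability at least $1-2ne^{-ct}$, every point of $Z_n$ is at distance less than $t$ from $T(p,z_n)$. Assume this event.

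Let $\gamma$ be any geodesic from $p$ to $z_n$. Applying (G2) to bigons gives $T(p,z_n)\subseteq N_D(\operatorname{trans}(\gamma))$. So there are points $y_k\in\operatorname{trans}(\gamma)$ with
$$d(z_k,y_k)\le t+D,\qquad y_0=p,\qquad y_n=z_n .$$
The sequence $y_0,\dots,y_n$ goes from one end of $\gamma$ to the other in steps of length at most $2(t+D)+L$. Every point of $\gamma$ lies between two consecutive terms, and hence within $t+D+L/2$ of one of them. Therefore
$$Z_n\subseteq N_{t+D}(\operatorname{trans}(\gamma))\qquad\text{and}\qquad \gamma\subseteq N_{2t+2D+L}(Z_n).$$

Since $\operatorname{trans}(\gamma)\subseteq\gamma$, these inclusions bound both Hausdorff distances, simultaneously for all $\gamma$. We have shown that
$$\mathbb P[\Delta_n>2t+2D+L]\le2n\,e^{-ct}\qquad\text{for all }t>0,$$
which gives the theorem for a suitable $C$. $\blacksquare$

## References

[BHM] S. Blachère, P. Haïssinsky, P. Mathieu, *Harmonic measures versus quasiconformal measures for hyperbolic groups*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

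[BMSS] A. Boulanger, P. Mathieu, C. Sert, A. Sisto, *Large deviations for random walks on Gromov-hyperbolic spaces*, arXiv:2008.02709.

[C] I. Choi, *Random walks and contracting elements I: Deviation inequality and limit laws*, arXiv:2207.06597.

[DG] M. Dussaule, I. Gekhtman, *Entropy and drift for word metrics on relatively hyperbolic groups*, arXiv:1811.10849.

[DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, with an appendix by D. Osin and M. Sapir, Topology 44 (2005).

[H] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).

[L] F. Ledrappier, *Some asymptotic properties of random walks on free groups*, CRM Proc. Lecture Notes 28 (2001).

[MS] P. Mathieu, A. Sisto, *Deviation inequalities for random walks*, Duke Math. J. 169 (2020).

[MT] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

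[O] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[S1] A. Sisto, *Tracking rates of random walks*, Israel J. Math. 220 (2017). Numbering follows arXiv:1305.5472.

[S2] A. Sisto, *On metric relative hyperbolicity*, arXiv:1210.8081.

[ST] A. Sisto, S. J. Taylor, *Largest projections for random walks and shortest curves in random mapping tori*, Math. Res. Lett. 26 (2019).

[Y] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019).
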